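\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\It}{\operatorname{It}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Absoluteness for the Chang model with cofinality quantifiers]{Absoluteness for the theory of the Chang model with infinitely many cofinality quantifiers}
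\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume that there is a proper class of Woodin limits of Woodin cardinals. We expand the Chang model by countably many cofinality quantifiers $Q^{\cf}_{<\lambda}$, for regular $\lambda>2^{\aleph_0}$, and prove that set forcing cannot change the theory of the resulting model and that this theory does not depend on the cardinals chosen. This extends Woodin's absoluteness theorem for the Chang model. Above the continuum, it also answers Ya'ar's question about infinitely many cofinality quantifiers. The restriction to cardinals above the continuum cannot be dropped. The proof rests on an indiscernibility theorem for iterated ultrapowers along coloured ordinals.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A central aim of the study of inner models from extended logics, begun by Kennedy, Magidor and V\"a\"an\"anen \cite{KMV}, is to find strong logics whose inner models have a theory that forcing cannot change. Two lines of results concern us. The first is about cofinality quantifiers. From a proper class of Woodin cardinals, absoluteness was proved for one quantifier in \cite{KMV}, and for finitely many by Ya'ar \cite{Yaar}. Ya'ar showed that his iteration of stationary towers breaks down at the first limit stage, and asked what happens with infinitely many quantifiers. The second line is about quantification over countable sequences. Woodin proved that a proper class of Woodin limits of Woodin cardinals makes the theory of the Chang model $L({}^\omega\Ord)$ absolute \cite[Corollary 3.1.7]{Larson}. The same follows for the model $C^2(\omega)$ of Magidor and V\"a\"an\"anen \cite{MV}.

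We prove absoluteness for the model that has both kinds of quantifier, with infinitely many cofinalities. We know of no earlier result of this kind, even for the Chang model with the single predicate ``$\cf(\alpha)<\omega_2$'' under CH.

\begin{defn}
Fix a countable ordinal $\tau$ and put $\cc=2^{\aleph_0}$. A \emph{colouring} is a partial function $Z$ from the ordinals to $\tau+1$. Let $C_0[Z]=\emptyset$, let
\[
C_{\alpha+1}[Z]=\operatorname{Def}(C_\alpha[Z],\in,Z)\cup[\alpha]^{\le\omega},
\]
and take unions at limits. We regard $\C[Z]=\bigcup_\alpha C_\alpha[Z]$ as a structure for $\in$ and $Z$.

A \emph{threshold sequence} is an increasing sequence $\vec\lambda=\langle\lambda_i\mid i\le\tau\rangle$ of regular cardinals such that $\lambda_0>\cc$, and $\lambda_i=(\sup_{k<i}\lambda_k)^+$ for limit $i$. Let $Z_{\vec\lambda}(\alpha)$ be the largest $i$ with $\lambda_i\le\cf(\alpha)$. It is undefined if $\cf(\alpha)<\lambda_0$. We write $\C_{\vec\lambda}=\C[Z_{\vec\lambda}]$.
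\end{defn}

Thus $\C_{\vec\lambda}$ is the Chang model with the quantifiers $Q^{\cf}_{<\lambda_i}$ applied to ordinals. The case $\tau=\omega$ covers every increasing $\omega$-sequence of regular cardinals above $\cc$.

\begin{thm}\label{main}
Suppose that there is a proper class of Woodin limits of Woodin cardinals. Let $\vec\lambda$ be a threshold sequence, let $V[g]$ be a set-generic extension, possibly trivial, and let $\vec\lambda'$ be a threshold sequence in $V[g]$. Then $(\C_{\vec\lambda})^V$ and $(\C_{\vec\lambda'})^{V[g]}$ satisfy the same sentences with real parameters from $V$.
\end{thm}

Under CH the theorem covers all countable families of regular cardinals, since the Chang model already recognizes cofinality $\omega$. Remark \ref{sharp} shows that the hypothesis $\lambda_0>\cc$ cannot be dropped.

The work lies in showing that the theory is independent of $\vec\lambda$. After that we may take $\vec\lambda$ very large, and Woodin's argument applies. To prove independence we iterate a countably closed model of size $\cc$ until its large cardinals land on the $\lambda_i$. The iterate is far from countably closed, so we have to control the Chang model of $V$ in terms of it. Section 2 does this, Section 3 proves Theorem \ref{main}, and Section 4 describes what remains open.

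Several ideas come from earlier work. Iterating a small model onto prescribed cardinals of $V$ is the method of Welch \cite{Welch} and Friedman \cite{Friedman}. Iterating a countably closed model by an extender is Mitchell's approach to the sharp for the Chang model \cite{Mitchell}, and our patterns are his suitable sets. Comparing generators by types of increasing depth is an idea of Gitik \cite{Gitik}, which Mitchell also uses. For one uncoloured block, Lemma \ref{oneblock} is an indiscernibility theorem of the kind proved by Woodin and by Mitchell (see \cite{Mitchell}), and we do not claim that case as new. What is new is the treatment of colours and of infinitely many blocks at once.

We work in ZFC. It is convenient to describe truth in $\C[Z]$ by a game. The \emph{atomic type} of a countable sequence of ordinals, relative to $Z$, records the order of its entries, their colours, and the values of its countable entries. A \emph{position} is a pair $(\sigma,s)\in\omega\times{}^\omega\Ord$. A \emph{game} is a rule which decides whether $(\sigma',t)$ is a \emph{move} from $(\sigma,s)$, using only $\sigma$, $\sigma'$ and the atomic type of $(s,t)$. We require that every entry of $t$ be at most some entry of $s$, and that for every $Z$ there be no infinite sequence of moves. By recursion, a position is \emph{winning} for $Z$ if it has a \emph{winning move}, that is, a move to a position that is not winning. This notion is absolute to any countably closed inner model in which $Z$ is definable.

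\begin{lem}\label{game}
There are a game and, for each formula $\varphi$, a number $\sigma_\varphi$ such that for all $Z$, all $\alpha>\omega$ and all $x\in{}^\omega\omega$,
\[
C_\alpha[Z]\models\varphi(\ran x)\iff(\sigma_\varphi,\langle\alpha\rangle\cat x)\text{ is winning for }Z.
\]
\end{lem}

\begin{proof}
We use a ramified language. There are three kinds of name of level $\beta$: a name $\check\beta$ for $\beta$; a name for $\ran s$, for each $s\in{}^\omega\beta$; and a name for the subset of $C_\beta[Z]$ defined by a given formula from given names of lower level. The members of $C_\alpha[Z]$ are the sets with names of level below $\alpha$.

Consider sentences about names whose quantifiers are bounded by levels. Their truth is given by the usual well-founded recursion. A quantifier ranges over the names below its bound, and $u=v$ is reduced to extensionality. The sentence $u\in v$ is reduced to the definition of $v$ if $u$ has lower level than $v$, and otherwise to the existence of a name of lower level than $v$ that equals $u$ and belongs to $v$. Finally, $Z(u)=v$ is reduced to the existence of ordinals $\beta,\gamma$, bounded by the levels of $u$ and $v$, with $u=\check\beta$, $v=\check\gamma$ and $Z(\beta)=\gamma$.

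A sentence is given by a finite syntactic shape $\sigma$ and a list $s$ of the ordinals in it. Which sentences occur in its clause depends only on shapes and atomic types, and they mention no larger ordinals. With auxiliary shapes, every clause can be put in the form ``one of the listed sentences is false''.
\end{proof}

We fix this game from now on. We also need some facts about coloured intervals of ordinals. The \emph{label} of an ordinal records its colour, and whether it is a non-limit, a limit of countable cofinality, or a limit of uncountable cofinality. Let $J,J'$ be labelled intervals with countable subsets $c,c'$. We write $(J,c)\equiv_n(J',c')$ if there is a label-preserving order isomorphism $c\to c'$ from which the second player survives $n$ rounds of the Ehrenfeucht--Fra\"iss\'e game with countable moves. We omit $c$ when it is empty. Ordered sums preserve $\equiv_n$, since one can play in each summand separately.

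\begin{lem}\label{ordinals}
Let $\vec\lambda,\vec\lambda'$ be threshold sequences and let $n<\omega$.
\begin{enumerate}
\item With the colouring $Z_{\vec\lambda}$, the pairs $(J,c)$ fall into at most $\cc$ classes under $\equiv_n$.
\item For $i\le\tau$, the interval $(0,\lambda_i)$ coloured by $Z_{\vec\lambda}$ is $\equiv_n$ to the interval $(0,\lambda'_i)$ coloured by $Z_{\vec\lambda'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $(\beta,\beta+\alpha]$ and $(0,\alpha]$ are isomorphic as labelled orders. Call $\alpha$ \emph{prime} if it is additively indecomposable and has uncountable cofinality. By induction on length, every interval is a countable sum of points and of intervals $(0,\alpha)$ with $\alpha$ prime.

(1) We use induction on $n$. The class of $(J,c)$ is determined by the labelled order type of $c$ and the classes of the countably many intervals into which $c$ cuts $J$. So it is enough to count the $(n+1)$-classes of $(0,\alpha)$ for prime $\alpha$. Each move is bounded in $\alpha$ and leaves a tail isomorphic to $(0,\alpha)$. Hence the $(n+1)$-class is determined by the $n$-class together with the set of $n$-classes of pairs $((0,\gamma],c)$ with $\gamma<\alpha$. These sets increase with $\alpha$ inside a set of size $\cc$, so there are at most $\cc$ of them.

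(2) Primed ordinals are coloured by $Z_{\vec\lambda'}$. Write $\gamma\sim_n\gamma'$ for $(0,\gamma]\equiv_n(0,\gamma']$. If $\alpha,\alpha'$ are prime and the same $\sim_n$-classes occur below them, then $(0,\alpha)\equiv_n(0,\alpha')$: in each round the second player cuts off an initial segment of the remaining tail and matches it. So it suffices to show that for every $n$, each $\alpha<\lambda_i$ is $\sim_n$ to some $\alpha'<\lambda_i'$, and symmetrically. We use induction on $i$ and then on $\alpha$. The case $\alpha\le1$ is trivial.

If $\alpha$ is a sum of at most $\cc$ smaller nonzero ordinals, let $\alpha'$ be the sum of their matches. The limit points of the two sums are uncoloured and have the same labels.

Otherwise $\alpha$ is prime and $\cf(\alpha)>\cc$. By (1) there is $\beta\in(0,\alpha)$ such that every $\sim_n$-class occurring below $\alpha$ occurs below $\beta$. Choose $\beta'<\lambda_i'$ with $\beta\sim_{n+1}\beta'$. If $\alpha$ has colour $k$, then $k<i$, and we put $\mu=\lambda_k$ and $\mu'=\lambda'_k$. If $\alpha$ is uncoloured, put $\mu=\mu'=\omega_1$. Then $\alpha'=\beta'\cdot\mu'<\lambda'_i$ is prime and has the label of $\alpha$. Every class occurring below $\alpha$ occurs below $\beta'$. Conversely, let $\beta'\xi'+\rho'<\alpha'$, where $\xi'<\mu'$ and $\rho'<\beta'$. There are $\xi<\mu$ and $\rho<\beta$ with $\xi\sim_n\xi'$ and $\rho\sim_n\rho'$; for $\xi$ we use the induction hypothesis for $k$, or $\xi=\xi'$ in the uncoloured case. Composing strategies gives $\beta\xi+\rho\sim_n\beta'\xi'+\rho'$. Also $\beta\xi+\rho<\alpha$, since $\alpha$ is indecomposable and $\cf(\alpha)\ge\mu$. Hence $\alpha\sim_n\alpha'$.
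\end{proof}

\section{Iterations along coloured ordinals}

By a \emph{$(\kappa,\nu)$-extender} we mean an extender $F$ with critical point $\kappa$ such that $\cf(\nu)>\kappa$, $\nu\le j_F(\kappa)$, and
\[
V_\nu\subseteq\Ult(V,F)=\{j_F(f)(g)\mid g\in V_\nu,\ f:V_\kappa\to V\}.
\]
This ultrapower is closed under $\kappa$-sequences. For $g\in V_\nu$, let $F_g$ be the measure $\{A\subseteq V_\kappa\mid g\in j_F(A)\}$. We identify $F$ with $\{(g,A)\mid A\in F_g\}\subseteq V_\nu$. If $\nu'\le\nu$ and $\cf(\nu')>\kappa$, then the restriction $F|\nu'$ is a $(\kappa,\nu')$-extender.

Let $\vec F=\langle F_\xi\mid\xi<\gamma\rangle$ be a sequence of such extenders with non-decreasing critical points. Form the linear iteration of $V$ that applies $j_{0\xi}(F_\xi)$ at stage $\xi$. It is well-founded. Let $\It(\vec F)$ be its last model and $j=j_{\vec F}$ its embedding. We call the indices $\xi$ \emph{cells}. If $F_\xi$ is a $(\kappa,\nu)$-extender, a \emph{seed} for $\xi$ is any $g\in V_\nu$, and we put $g^\xi=j_{0\xi}(g)$. The later embeddings fix $g^\xi$. Every element of $\It(\vec F)$ is the value of a \emph{term}
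\[
j(f)(g_1^{\xi_1},\dots,g_m^{\xi_m}),\qquad\xi_1<\dots<\xi_m.
\]
This follows by induction, because a function $V_\kappa^m\to V_\nu$ belongs to $V_\nu$ and is therefore a seed. With $U_l=(F_{\xi_l})_{g_l}$, {\L}o\'s's theorem reads
\begin{equation}\label{los}
\It(\vec F)\models\varphi\bigl(j(f)(g_1^{\xi_1},\dots,g_m^{\xi_m})\bigr)
\iff\forall^{U_1}x_1\dots\forall^{U_m}x_m\ \varphi(f(\vec x)).
\end{equation}
So the iterate by a subsequence has a \emph{natural embedding} into $\It(\vec F)$, which is elementary and sends each term to the same term. All of this applies equally to iterations of another model $R$ by extenders of $R$, whether or not the sequence belongs to $R$.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item Consider a sequence $\vec F\cat\vec G$, where $\vec G$ begins with a $(\kappa,\nu)$-extender and $\vec F\in V_\nu$. Then $\It(\vec F\cat\vec G)$ is the iterate of $\It(\vec G)$ by $\vec F$, computed inside $\It(\vec G)$, and the natural embedding from $\It(\vec G)$ is the iteration map. If $\vec F\in V_\kappa$, then the natural embedding from $\It(\vec F)$ is a restriction of $j_{\vec G}$.
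\item (Kunen) Let $\kappa$ be inaccessible, $\zeta<\kappa$ and $\alpha\in\Ord$. There is $\mu<\kappa$ such that $j_{\vec F}(\alpha)=\alpha$ for every $\vec F\in V_\kappa$ of length $\zeta$ whose critical points exceed $\mu$.
\item Consider an iteration of a model $R$ with first critical point $\mu_0$. Let $\mu>\mu_0$ be regular in its last model. Then either $\mu$ is the supremum of the critical points used before some limit stage, or $\mu$ has the same cofinality as some regular cardinal $\bar\mu>\mu_0$ of $R$. Here cofinalities are computed in the model where the iteration is carried out.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $V_\nu\subseteq\It(\vec G)$. Take a term with function $f$, with seeds $\vec g$ at cells of $\vec F$, and with seeds $\vec h$ at cells $\vec\xi$ of $\vec G$. Send it to the term over $\It(\vec G)$ with seeds $\vec g$ and function
\begin{equation}\label{reorder}
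\vec x\longmapsto j_{\vec G}(f)(\vec x,\vec h^{\,\vec\xi}).
\end{equation}
As $j_{\vec G}$ fixes each $\vec x\in V_\kappa$, this map is elementary by \eqref{los}. It is onto, because every function in $\It(\vec G)$ has the form \eqref{reorder}. Both statements about natural embeddings can be read off from this description.

(2) This is the argument of \cite{Kunen}. If the statement fails, there are $\vec F_n$ of length $\zeta$, for $n<\omega$, all moving $\alpha$, with critical points above $\zeta$, and such that each $\vec F_n$ has rank below the critical points of $\vec F_{n+1}$. Let $\alpha$ be least with this property and put $h=j_{\vec F_0}$. For $n\ge1$, the map $h(j_{\vec F_n})$ is the natural embedding $\It(\vec F_0)\to\It(\vec F_0\cat\vec F_n)$. By (1) it agrees with $j_{\vec F_n}$, so it moves $\alpha$. Thus $\alpha<h(\alpha)$ has the property in $\It(\vec F_0)$, contrary to elementarity.

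(3) Let $R_\xi$ be the models and $\mu_\xi$ the critical points, and put $\sigma_\xi=\sup(\{\mu_0\}\cup\{\mu_\eta\mid\eta<\xi\})$. We show that the second alternative holds for every regular $\mu>\sigma_\xi$ of $R_\xi$. At a successor step, $R_{\xi+1}$ is closed under $\mu_\xi$-sequences in $R_\xi$, so $\cf^{R_\xi}(\mu)>\mu_\xi$ and the induction hypothesis applies. At a limit $\xi$, the preimages of $\mu$ eventually exceed the current critical point, since otherwise $\mu\le\sigma_\xi$. From then on the embeddings are continuous at these preimages, and again the induction hypothesis applies. This suffices, because the last model has the same subsets of $\mu_\xi$ as $R_\xi$.
\end{proof}

For the rest of the section fix, for $i\le\tau+1$, a $(\kappa_i,\theta_i)$-extender $E_i$, where $\theta_i$ is inaccessible and $\theta_k<\kappa_i$ for $k<i$.

\begin{defn}
A \emph{system} is a sequence $\I=\langle I_i\mid i\le\tau+1\rangle$ of coloured ordinals, called \emph{blocks}. Each $I_i<\kappa_i$ has uncountable cofinality, and some of its elements of uncountable cofinality are given colours below $i$. The system is \emph{short} if all $I_i<\kappa_0$.

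The cells of $\I$ are the elements of its blocks, ordered lexicographically. Use $E_i$ at every cell of block $i$, and let $j:V\to W$ be the resulting iteration. For $k\le\tau$, \emph{mark} with $k$ the cardinal $j(\kappa_k)$ and the critical point at each cell of colour $k$. Define a colouring of all ordinals by
\[
Z_\I(\alpha)=k\iff\cf^W(\alpha)\text{ is marked with }k.
\]
\end{defn}

Marked cardinals are inaccessible in $W$. The critical point at a limit element of a block is the supremum of the earlier ones, and $j(\kappa_k)$ is the supremum of those in block $k$. So marked cardinals have uncountable cofinality in $V$. The game for $Z_\I$ is always played in $V$, with all countable sequences of $V$.

A \emph{presentation} of $s\in{}^\omega\Ord$ consists of a countable set of cells, called its \emph{support}, one seed $g_\xi$ for each cell $\xi$ of the support, and a term for each entry of $s$ that uses these seeds. Countably many seeds can be coded by one, so every $s$ has a presentation. Moreover, for any $t$, a presentation of $s$ \emph{extends} to a presentation of $(s,t)$: we enlarge the support and replace each old seed $g_\xi$ by a pair $(g_\xi,h_\xi)$. If the support is mapped into another system, preserving order, blocks and colours, then the same functions and seeds give a \emph{copy} of the presentation. We shall often use the following observation.
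\begin{itemize}
\item[$(*)$] The atomic type of a presented sequence depends only on the functions, on the order, blocks and colours of the support, and on the measures $(E_i)_{(g_\xi,\kappa_i)}$.
\end{itemize}
Indeed, \eqref{los} decides the order and the countable values. It also decides whether the $W$-cofinality of a term is $j(\kappa_k)$, or is the critical point at a cell of the term. That cofinality cannot be the critical point at any other cell, by \eqref{los} and the fact that the normal measure $(E_i)_{\kappa_i}$ is nonprincipal.

A \emph{pattern} in a block $I$ is a countable $c\subseteq I$ such that every element of $I\setminus c$ lies between consecutive elements $\eta<\xi$ of $c\cup\{I\}$ with $\cf(\xi)>\omega$. Such an interval $(\eta,\xi)$ is a \emph{gap}. Every countable subset of $I$ lies in a pattern: add $0$, close under predecessors and under chosen cofinal $\omega$-sequences, and take the topological closure. Two patterns are \emph{similar} if they are $\equiv_0$. If $c$ is a pattern and $(I,c)\equiv_1(I',c')$, then $c'$ is a pattern. The set $c^+=c\cup\{\eta+1\mid\eta\in c\}$ is again a pattern, and a similarity between patterns $c$ and $c'$ extends to one between $c^+$ and $c'^+$.

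\begin{thm}\label{indisc}
Let $\I,\I'$ be short systems, and let $c_i\subseteq I_i$ and $c_i'\subseteq I_i'$ be patterns. Suppose that
\[
(I_i,c_i)\equiv_{n(i)}(I_i',c_i')\qquad(i\le\tau+1)
\]
for a finite-to-one function $n:\tau+2\to\omega$. Let $s$ have a presentation with support $\langle c_i\rangle_i$, and let $s'$ be given by its copy on $\langle c'_i\rangle_i$. Then $(\sigma,s)$ is winning for $Z_\I$ if and only if $(\sigma,s')$ is winning for $Z_{\I'}$.
\end{thm}

We first treat one block. In the next four lemmas $i$ is fixed, and so are the other blocks, which have length below $\kappa_0$. Block $i$ may have any length below $\kappa_i$. We write $\kappa,\theta,E$ for $\kappa_i,\theta_i,E_i$. The whole iteration then has length below $\kappa$.

The first step is to show that $E$ may be replaced by its restrictions. For $\rho<\theta$ and $g\in V_\theta$ define
\[
\tp^\rho_0(g)=\langle E_{(g,p)}\mid p\in V_\rho\rangle,\qquad
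\tp^\rho_{n+1}(g)=\bigl(\tp^\rho_n(g),\{\tp^\rho_n((g,h))\mid h\in V_\theta\}\bigr).
\]
Let $D$ be the set of $\nu\le\theta$ with $\cf(\nu)>\kappa$ such that for all $\rho<\nu$, $n<\omega$, $g\in V_\nu$ and $h\in V_\theta$, there are $h',h''\in V_\nu$ with
\[
\tp_n^\rho(h')=\tp_n^\rho(h)\quad\text{and}\quad\tp_n^\rho((g,h''))=\tp_n^\rho((g,h)).
\]
For each $\rho$ there are fewer than $\theta$ types, so $D\cap\theta$ is unbounded in $\theta$. For $\xi<\kappa$ let $\nu_\xi$ be the $\xi$th element of $D$, and put
\[
\rho_\xi=\sup(\{\kappa\}\cup\{\nu_\eta\mid\eta<\xi\})+\omega.
\]
Then $\rho_\xi<\nu_\xi$. A \emph{weakening} of a system uses, at each cell $\xi$ of block $i$, an extender $E|\nu$ with $\nu\in D$ and $\nu\ge\nu_\xi$. Its marks and its colouring are defined as before, and $(*)$ still holds.

\begin{lem}\label{weak}
Let $s,s'$ be presented in two weakenings of the same system, with the same support and functions, and with the same seeds outside block $i$. Suppose that the seeds in block $i$ satisfy
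\[
\tp^{\rho_\xi}_{n(\xi)}(g_\xi)=\tp^{\rho_\xi}_{n(\xi)}(g'_\xi)
\]
for a finite-to-one function $n$. Then $(\sigma,s)$ is winning for the first weakening if and only if $(\sigma,s')$ is winning for the second.
\end{lem}

\begin{proof}
Let $S(\gamma)$ be the lemma for pairs that have the same extenders and seeds at all cells $\xi\ge\gamma$ of block $i$. We prove $S(\gamma)$ by induction on $\gamma\le I_i$. Assume $S(\xi)$ for all $\xi<\gamma$.

\begin{claim}
The lemma holds if the two sides differ only at one cell $\xi<\gamma$ of the support.
\end{claim}

To prove the claim, first change both sides, in the same way, at the cells $\eta<\xi$ of block $i$. Use $E|\nu_\eta$ there, and replace each seed by one in $V_{\nu_\eta}$ with the same $\tp^{\rho_\eta}_{m(\eta)}$, where $m$ is injective. By $S(\xi)$ this affects the outcome on neither side. Now the list $p$ of all extenders and seeds before $\xi$ belongs to $V_{\rho_\xi}$.

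Let $F$ and $g$ be the extender and the seed at $\xi$ on the first side, and put $Q=\Ult(V,F)$. Let $\vec G$ be the sequence of later extenders. It has length below $\kappa$, so $\It(F\cat\vec G)$ is the iterate of $Q$ by $j_F(\vec G)$, computed in $Q$. By Lemma \ref{basic}(1), the last model is the internal iterate of this model by the extenders listed in $p$. Let $z$ list the system, the support, the functions, $\vec G$, the later seeds, the $\kappa_k$ and the rule of the game. By \eqref{reorder}, the last model, its marked cardinals and the sequence $s$ are all definable in $Q$ from $j_F(z)$, $g$ and $p$. As $Q$ is countably closed, there is a formula $\psi$ such that
\begin{align*}
(\sigma,s)\text{ is winning}&\iff Q\models\psi(j_F(z),g,p)\\
&\iff\{(u,v)\in V_\kappa\mid\psi(z,u,v)\}\in E_{(g,p)}.
\end{align*}
The same holds on the second side, with the same $\psi$, $z$ and $p$, and with its seed $g'$ in place of $g$. Since $p\in V_{\rho_\xi}$, we have $E_{(g,p)}=E_{(g',p)}$. This proves the claim.

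We now prove $S(\gamma)$ by induction on the position $(\sigma,s)$ in the game of the first weakening, for all second sides at once. There are only finitely many cells $\xi<\gamma$ with $n(\xi)=0$. By the claim, we may change the second side at each of them so that its extender and seed are those of the first side.

Consider a move on either side, and present it by an extension. We construct a matching extension on the other side, with the same support and functions. At the cells just changed, at the cells $\xi\ge\gamma$, and outside block $i$, use the same new seeds. At any other old cell we have $n(\xi)>0$, and the definition of $D$ gives a new seed whose type agrees to depth $n(\xi)-1$. Enumerate the remaining new cells, and match the seed at the $m$th one to depth $m$. The new depths again form a finite-to-one function. By $(*)$ the matching extension presents a move. By the induction hypothesis, one of the two moves is winning if and only if the other is.
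\end{proof}

The second step shows that a stretch of weakened cells can be absorbed into the next cell. Let $P$ be the iterate by the blocks below $i$, and let $Z_P$ be the colouring defined from $P$ and the marks of these blocks. The rest of the iteration does not change $P$ below $\kappa$, so every colouring we consider agrees with $Z_P$ below $\kappa$. Block $i$ is \emph{truly coloured} if its colouring is the restriction of $Z_P$.

Every pattern in block $i$ is similar to a pattern in a truly coloured block. To see this, replace each gap below a point of colour $k$ by one of length $j(\kappa_k)$, and every other gap by one of length $\omega_1$. The total length is less than $\kappa$.

\begin{lem}\label{segment}
Consider a system in which some cells of block $i$ use restrictions of $E$. Let $d=\eta+1+K$ be a cell of block $i$ that uses $E$, where $K$ is a successor ordinal. Suppose that all cells in $(\eta,d)$ use the same $E|\nu$, with $\nu<\theta$, and that the colour of $\eta+1+\zeta$ is $Z_P(\zeta)$ for $\zeta<K$. Let $W$ be the iterate, and let $W^-$ be the iterate obtained when the cells in $(\eta,d)$ are deleted. Then:
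\begin{enumerate}
\item A term for an ordinal that uses no cell in $(\eta,d]$ has the same value in $W$ and in $W^-$.
\item $W$ and $W^-$ give the same colouring of the ordinals.
\item If an ordinal has a term in $W$ with set of cells $a$, then it has a term in $W^-$ whose cells lie in $(a\setminus(\eta,d))\cup\{d\}$ or in blocks below $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k:V\to R$ be the iteration through the cell $\eta$, and put $\mu=k(\kappa)$. In the iteration leading to $W^-$, the critical point at $d$ is $\mu$. Let $\mu^*$ be the critical point at the next cell, so that $\mu^*\ge k(\theta)$. By Lemma \ref{basic}(1), applied in $R$, the model $W$ is the internal iterate of $W^-$ by $K$ copies of $k(E|\nu)$, and the iteration map $h:W^-\to W$ is the natural embedding. This sequence of extenders has rank below $\mu^*$, and $K<\kappa\le\mu$.

(1) Delete $d$ as well, and let $e:W^{--}\to W^-$ be the natural embedding. It is the identity below $\mu$, and $e(\mu)=\mu^*$. The value of the term in $W^-$ is $e(\alpha)$ for some $\alpha$. Apply Lemma \ref{basic}(2) in $W^{--}$ to $\mu$, $K$ and $\alpha$, obtaining a bound $\bar\mu<\mu$. By elementarity of $e$, every iteration of $W^-$ by a sequence of length $K$ and rank below $\mu^*$, with critical points above $\bar\mu$, fixes $e(\alpha)$. In particular $h$ does.

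(2) Each marked cardinal of $W^-$ is either below $\mu$, or is at least $\mu^*$ and inaccessible in $W^-$. Hence $h$ fixes it. The marked cardinals of $W$ are these, together with the critical points at the coloured cells in $(\eta,d)$. Since $W\subseteq W^-$, it is enough to show that each regular cardinal $\lambda$ of $W$ gets the same colour, or none, from both models. This is clear if $\lambda\le\mu$.

Suppose that $\lambda$ is the critical point at $\eta+1+\zeta$, where $\zeta<K$ is a limit. Then $\cf^{W^-}(\lambda)=\cf^{W^-}(\zeta)$, so $W^-$ gives $\lambda$ the colour $Z_P(\zeta)$. By hypothesis so does $W$.

In the remaining case, $\lambda'=\cf^{W^-}(\lambda)>\mu$ by Lemma \ref{basic}(3). If $\lambda$ is marked in $W$, then it has the same mark in $W^-$. Suppose conversely that $\lambda'$ is marked in $W^-$, so that $\lambda'\ge\mu^*$. Every ordinal has the form $h(f)(b)$ with $b$ of rank below $h(\mu)$. So a set of ordinals of size $\lambda'$ in $W^-$ is covered by a set of size $h(\lambda')=\lambda'$ in $W$. As $\lambda$ is regular in $W$, it follows that $\lambda=\lambda'$, and the marks agree.

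(3) By \eqref{reorder}, the ordinal is definable in $W^-$ from the following parameters. The first is a function that has a term with cells in $a\setminus(\eta,d)$. Next come $k(E|\nu)$ and the $k$-images of the seeds at the deleted cells; in $W^-$ these have the form $g^d$. Last come $K$ and the positions $\zeta<K$ of these cells; they are below $\kappa$, so they have terms using only the blocks below $i$. The values of the terms on a given set of cells form an elementary submodel, and (3) follows.
\end{proof}

Consider a presentation whose support in block $i$ is a pattern $c$. A \emph{true copy} of it is a copy in a system that differs only in block $i$, such that block $i$ is truly coloured, $c$ is sent onto a similar pattern, and the other cells are fixed. A move is \emph{near} if it is presented by an extension whose support in block $i$ is $c^+$.

\begin{lem}\label{near}
Suppose that block $i$ is truly coloured, that $s$ has a presentation whose support in block $i$ is a pattern $c$, and that $(\sigma,s)$ is winning. Then the position given by $\sigma$ and some true copy of this presentation has a near winning move.
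\end{lem}

\begin{proof}
Present a winning move $(\sigma',t)$ by an extension. In each gap $(\eta,\xi)$ of $c$ choose a successor ordinal $d>\eta+1$ above all cells of the extended support that lie in the gap. This is possible because $\cf(\xi)>\omega$. Call $(\eta,d)$ a \emph{segment}. Choose $\nu\in D\cap\theta$ above all $\nu_\xi$ and above the ranks of the seeds in block $i$. Weaken the system by using $E|\nu$ on all segments. Let $W^*$ be the resulting iterate, and let $s^*,t^*$ be the values of our terms in it. By $(*)$ and Lemma \ref{weak}, $(\sigma',t^*)$ is a winning move from $(\sigma,s^*)$ for the colouring of $W^*$.

For a finite set $u$ of segments, let $W_u$ be the iterate obtained by deleting all segments outside $u$. Fix a term for an ordinal $\alpha$ in $W^*$. For all large enough $u$, it uses no cell in $(\eta,d]$ for any segment $(\eta,d)\notin u$. By Lemma \ref{segment}(1), its value $\alpha^\flat$ in $W_u$ is the same for all such $u$. By \eqref{los}, the map $\alpha\mapsto\alpha^\flat$ is well defined and strictly increasing, so $\alpha\le\alpha^\flat$. The natural embedding $W_u\to W^*$ sends $\alpha^\flat$ to $\alpha$, so $\alpha^\flat\le\alpha$. Thus $\alpha^\flat=\alpha$.

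Natural embeddings preserve colours by $(*)$. So Lemma \ref{segment}(2) shows that $W^*$ and $W_\emptyset$ give the same colouring. The terms for $s^*$ avoid all intervals $(\eta,d]$, so they have the same values in $W_\emptyset$. By Lemma \ref{segment}(3), applied finitely often, each entry of $t^*$ has a term in $W_\emptyset$ whose cells in block $i$ are elements of $c$ or endpoints $d$ of segments. After the deletion, each such $d$ is the successor of an element of $c$. So the move is near.

It remains to check that $W_\emptyset$ comes from a true copy. Only countably many segments were deleted, and each ends at a successor ordinal that is kept. So a remaining cell of uncountable cofinality keeps a final segment of its predecessors, and its new position has the same $P$-cofinality as the old one. The same applies to the length of the block. The other remaining cells also keep their labels. Hence the new block is truly coloured, and $c$ becomes a similar pattern.
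\end{proof}

\begin{lem}\label{oneblock}
Let $\I,\I'$ differ only in block $i$. Let $s$ have a presentation in $\I$ whose support in block $i$ is a pattern. Let $s'$ be given by a copy in $\I'$ that sends this pattern onto a similar one and fixes the other cells. Then $(\sigma,s)$ is winning for $Z_\I$ if and only if $(\sigma,s')$ is winning for $Z_{\I'}$.
\end{lem}

\begin{proof}
The two presentations have a common true copy. So it suffices to show that $(\sigma,s)$ has the same outcome as all of its true copies. We use induction on $(\sigma,s)$ in the game for $Z_\I$.

Near moves can be copied in both directions between $(\sigma,s)$ and any true copy. By $(*)$ and the induction hypothesis, if one of these positions has a near winning move, then they all do. By Lemma \ref{near}, it follows that if some true copy is winning, then $(\sigma,s)$ and all true copies are winning.

Conversely, suppose that $(\sigma,s)$ has a winning move. Present it by an extension whose support in block $i$ is a pattern, and take a true copy of this extension. By the induction hypothesis, the copied move is winning. The original pattern is sent onto a similar pattern, since similarity of the larger patterns preserves adjacency, limits and labels. So some true copy of $(\sigma,s)$ is winning, and hence all are.
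\end{proof}

\begin{proof}[Proof of Theorem \ref{indisc}]
We use induction on $(\sigma,s)$ in the game for $Z_\I$, for all $\I'$ at once. Only finitely many $i$ have $n(i)\le1$. By Lemma \ref{oneblock}, we may replace $(I_i',c_i')$ by $(I_i,c_i)$ for each of them.

Present a move on either side by an extension whose support is a pattern in every block. In the blocks just replaced, use the same pattern on the other side. In any other block, answer by the Ehrenfeucht--Fra\"iss\'e strategy. The answer is equivalent to depth $n(i)-1\ge1$, so it is a pattern. Copy the extension onto these patterns. By $(*)$ the copy presents a move, and the new depths form a finite-to-one function. By the induction hypothesis, one of the two moves is winning if and only if the other is.
\end{proof}

\section{The main theorem}

We first show that the theory does not depend on the cardinals. The hypothesis follows from a proper class of Woodin cardinals.

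\begin{thm}\label{indep}
Suppose that for a proper class of cardinals $\kappa$ there is an inaccessible $\theta>\kappa$ such that $\kappa$ is $\theta$-strong. If $\vec\lambda,\vec\lambda'$ are threshold sequences, then $\C_{\vec\lambda}$ and $\C_{\vec\lambda'}$ satisfy the same sentences with real parameters.
\end{thm}

\begin{proof}
Let $\Omega>\lambda_\tau,\lambda'_\tau$ be a cardinal of cofinality $\omega_1$. By reflection, it suffices to show that $C_\Omega[Z_{\vec\lambda}]$ and $C_\Omega[Z_{\vec\lambda'}]$ satisfy the same sentences with real parameters, for every such $\Omega$.

Choose extenders $E_i$ as in Section 2 with $\kappa_0>\Omega$. Let $\I$ be the short system with $I_i=\lambda_i$ for $i\le\tau$ and $I_{\tau+1}=\Omega$, with all blocks coloured by $Z_{\vec\lambda}$. Let $j:V\to W$ be its iteration. Take an inaccessible $\Theta>\theta_{\tau+1}$, and a countably closed $M\prec V_\Theta$ of size $\cc$ that contains these objects and the rule of the game, with $\cc\subseteq M$.

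Iterate the transitive collapse of $M$ along $\I$, by the collapses of the $E_i$, and let $\bar W$ be the last model. By \eqref{los} there is an elementary map $\pi:\bar W\to j(V_\Theta)$ whose range consists of the values of the terms with function and seeds in $M$. The cells of these terms are arbitrary. In the iteration leading to $\bar W$, each critical point in the last block has size at most $\lambda_\tau+|\xi|<\Omega$, where $\xi$ is its index in the block. There are $\Omega$ such points, and so $\pi(\Omega)=j(\kappa_{\tau+1})$. Also $\pi$ fixes the countable ordinals.

\begin{claim}
$Z_{\vec\lambda}(\alpha)=Z_\I(\pi(\alpha))$ for all $\alpha\le\Omega$, in the sense that either both sides are undefined or they are equal.
\end{claim}

Let $\mu=\cf^{\bar W}(\alpha)$. Then $\cf(\mu)=\cf(\alpha)$ and $\pi(\mu)=\cf^W(\pi(\alpha))$. If $\mu$ is the critical point at a limit element $\xi$ of a block, then $\cf(\mu)=\cf(\xi)$, and the mark of $\pi(\mu)$ is $Z_{\vec\lambda}(\xi)$. If $\pi(\mu)=j(\kappa_k)$ with $k\le\tau$, then $\cf(\mu)=\lambda_k$ and the mark is $k$. In every other case $\pi(\mu)$ is unmarked and $\cf(\mu)\le\cc$. This follows from Lemma \ref{basic}(3), since $|M|=\cc$, and since the remaining limit stages, at the end of the iteration or after infinitely many blocks, have cofinality $\omega_1$ or $\omega$. As $\lambda_0>\cc$, the claim follows.

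So $\pi$ preserves atomic types. Let $X=\pi[\Omega+1]$.

\begin{claim}
If $s\in{}^\omega X$ and $(\sigma,s)$ is winning for $Z_\I$, then it has a winning move $(\sigma',t)$ with $t\in{}^\omega X$.
\end{claim}

Present $s$ with functions and seeds in $M$. Extend the presentation to one of some winning move, whose support in each block is a pattern $c_i$. The seeds are now pairs $(g_\xi,h_\xi)$ with $g_\xi\in M$, where $g_\xi=\emptyset$ at the new cells. Fix an injection $n:\tau+2\to\omega$. By Lemma \ref{ordinals}(1), the patterns in $I_i$ fall into at most $\cc$ classes under $\equiv_{n(i)}$. So each class has a member in $M$. Choose patterns $d_i\in M$ with $(I_i,d_i)\equiv_{n(i)}(I_i,c_i)$, and copy the presentation onto $\langle d_i\rangle_i$. By Theorem \ref{indisc}, the copied move is winning.

By countable closure, $M$ contains $\langle d_i\rangle_i$, the copied family of seeds $g_\xi$, and the copied terms for $s$. The existence of further seeds $h_\xi$ and functions that present a winning move on this support is a statement in $V_\Theta$ about these parameters. By elementarity there are such seeds and functions in $M$. Copy them back onto $\langle c_i\rangle_i$. By Theorem \ref{indisc} again, the result is a winning move from $(\sigma,s)$. Its entries are in the range of $\pi$ and are at most $\pi(\Omega)$. This proves the claim.

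By the two claims and induction on the game, a position $(\sigma,s)$ with entries at most $\Omega$ is winning for $Z_{\vec\lambda}$ if and only if $(\sigma,\pi\circ s)$ is winning for $Z_\I$. So by Lemma \ref{game}, for $x\in{}^\omega\omega$,
\begin{equation}\label{transfer}
C_\Omega[Z_{\vec\lambda}]\models\varphi(\ran x)\iff
(\sigma_\varphi,\langle j(\kappa_{\tau+1})\rangle\cat x)\text{ is winning for }Z_\I.
\end{equation}
The same holds for $\vec\lambda'$ and its system $\I'$, with the same extenders. The position on the right has a presentation by constant functions whose support is the pattern $\{0\}$ in every block. By Lemma \ref{ordinals}(2), $(I_i,\{0\})\equiv_n(I'_i,\{0\})$ for all $i\le\tau$ and all $n$. For the last block this holds with $n=0$. By Theorem \ref{indisc}, the right side of \eqref{transfer} is the same for $\I$ and $\I'$.
\end{proof}

For the remaining step we use two known facts about the countable stationary tower $\mathbb Q_{<\delta}$, where $\delta$ is a Woodin limit of Woodin cardinals. Let $G\subseteq\mathbb Q_{<\delta}$ be $V$-generic, and let $j:V\to N\subseteq V[G]$ be the associated embedding.
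\begin{enumerate}
\item[(a)] (Woodin) In a further generic extension there is a $V$-generic $H\subseteq\Col(\omega,{<}\delta)$ such that $N$ and $V[H]$ have the same countable sequences of ordinals. See \cite[\S3.1]{Larson} or \cite[\S2]{MV}.
\item[(b)] If $\rho>\delta$ is inaccessible, then $j(\rho)=\rho$, and $V$ and $N$ agree about which ordinals have cofinality below $\rho$ \cite[Lemma 1]{Yaar}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a Woodin limit of Woodin cardinals $\delta$ such that the forcing for $g$ belongs to $V_\delta$. Let $\vec\mu$ be a threshold sequence in which $\mu_i$ is an inaccessible above $\delta$ for every non-limit $i$. It remains a threshold sequence, with the same colouring, in every extension by a forcing of size at most $\delta$. The colouring $Z_{\vec\mu}$ is determined by the classes $\{\alpha\mid\cf(\alpha)<\mu_i\}$ for non-limit $i$. So by (b), $(Z_{j(\vec\mu)})^N=Z_{\vec\mu}$. By (a), $j$ therefore restricts to an elementary embedding
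\[
(\C_{\vec\mu})^V\longrightarrow(\C_{\vec\mu})^{V[H]}.
\]
By homogeneity of the collapse, for every real $x\in V$,
\begin{equation}\label{collapse}
\C_{\vec\mu}\models\varphi(x)\iff{}\Vdash_{\Col(\omega,<\delta)}\text{``}\C_{\vec\mu}\models\varphi(x)\text{''}.
\end{equation}
The large cardinal hypothesis persists to $V[g]$, where \eqref{collapse} holds for the same reason. A $\Col(\omega,{<}\delta)$-extension of $V[g]$ is also a $\Col(\omega,{<}\delta)$-extension of $V$. Hence $(\C_{\vec\mu})^V$ and $(\C_{\vec\mu})^{V[g]}$ satisfy the same sentences with real parameters from $V$. Now apply Theorem \ref{indep} in $V$ to $\vec\lambda$ and $\vec\mu$, and in $V[g]$ to $\vec\lambda'$ and $\vec\mu$.
\end{proof}

\begin{cor}\label{logics}
Suppose that there is a proper class of Woodin limits of Woodin cardinals, and let $\langle\lambda_n\mid n<\omega\rangle$ be an increasing sequence of regular cardinals above $\cc$. Consider the inner model constructed from first-order logic with all the quantifiers $Q^{\cf}_{<\lambda_n}$. Its theory is set-forcing absolute and independent of the sequence, in the sense of Theorem \ref{main}. The same is true when these quantifiers are added to the countable second-order logic that defines $C^2(\omega)$.
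\end{cor}

\begin{proof}
Put $\lambda_\omega=(\sup_n\lambda_n)^+$. Either construction can be carried out in $\C_{\vec\lambda}$, by a definition that mentions only $\in$ and $Z$. Indeed, by induction each level is well-ordered in $\C_{\vec\lambda}$. So all its countable subsets belong to $\C_{\vec\lambda}$. Every definable linear order on it has a well-ordered cofinal subset in $\C_{\vec\lambda}$, and the colour of the order type of that subset decides the cofinality quantifiers.
\end{proof}

\begin{cor}
Under the same hypothesis, let $\vec\lambda$ be a threshold sequence. Then every set of reals in $\C_{\vec\lambda}$ is Lebesgue measurable and has the Baire property and the perfect set property.
\end{cor}

\begin{proof}
In the model $V[H]$ of the proof of Theorem \ref{main}, every set of reals in $\C_{\vec\mu}$ is definable from a countable sequence of ordinals. By Solovay's theorem \cite{Solovay} it has these properties. They are absolute to inner models that are closed under countable sequences of ordinals, so the conclusion is a sentence of the theory of $\C_{\vec\mu}$. Apply Theorem \ref{main}.
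\end{proof}

\begin{rem}\label{sharp}
No large cardinal hypothesis that is preserved by small forcing removes the condition $\lambda_0>\cc$ from Theorem \ref{main}. Take $\tau=0$ and $\lambda_0=\omega_2$, and consider the sentence ``the least coloured ordinal is $\boldsymbol\delta^1_2$''. It is false under CH. By a theorem of Woodin, it is true if the nonstationary ideal on $\omega_1$ is saturated and there is a measurable cardinal. By a theorem of Shelah, saturation can be forced from a Woodin cardinal. See \cite[Chapters 2 and 3]{Woodin} for both results. This example concerns the Chang model. It says nothing about the first-order models of Corollary \ref{logics} when CH fails and $\lambda_0\le\cc$, a case that we do not treat here.
\end{rem}

\section{Open questions}

Our proof uses one block for each colour, and all the extenders must belong to a model that is smaller than $\lambda_0$. So it does not reach quantifiers that distinguish a proper class of cardinals. Is the theory of the Chang model with a predicate for the class of cardinals, or for the whole cofinality function, absolute among the set-generic extensions that satisfy CH?

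Woodin showed that large cardinals imply the Axiom of Determinacy in the Chang model. We have obtained only the classical regularity properties in $\C_{\vec\lambda}$. Does determinacy hold there too?

Finally, Corollary \ref{logics} shows that the theories of the models of choice in question are well determined, but it does not identify them. In particular, it leaves open the question of Magidor and V\"a\"an\"anen \cite{MV} whether large cardinals imply GCH in $C^2(\omega)$, with or without cofinality quantifiers.

\end{document}
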